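\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\PP}{\mathbb{P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{On the Unimodality of Zero Forcing Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The zero forcing polynomial of a graph counts its zero forcing sets by size. We disprove the conjecture of Boyer, Brimkov, English, Ferrero, Keller, Kirsch, Phillips, and Reinhart that this polynomial is always unimodal. We give a counterexample on $36$ vertices, and show that the ratios of all nonzero coefficients except the last two can be prescribed to any accuracy. The proofs use a description of the zero forcing sets of a blow-up in terms of unique perfect matchings.

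We also show that the conjecture cannot be repaired by several natural restrictions. It fails for bipartite graphs, for split graphs, for regular graphs, and by an exponential factor for graphs of bounded degree. Finally, for a graph of order $n$ the coefficients can oscillate near the index $\alpha n$ for any $1/2<\alpha<1$, so their known monotonicity up to $n/2$ is asymptotically best possible.
\end{abstract}

\noindent\textbf{Keywords:} zero forcing polynomial, unimodality, fort, perfect matching, transversal matroid

\vspace{0.3in}

\section{Introduction}\label{sec:intro}

Many graph polynomials record how many vertex sets of each size have a given property, and a basic question about them is whether their coefficients first rise and then fall. The answer is yes when the sets, or their complements, are the independent sets of a matroid. It is no, in a very strong sense, for the independent sets of a graph. In this paper, we answer the question for \emph{zero forcing sets}. These sets arose independently in the minimum rank problem for symmetric matrices \cite{AIM} and in the control of quantum systems \cite{BG}.

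Let $G$ be a finite simple graph whose vertices are colored blue or white. A blue vertex with exactly one white neighbor may \emph{force} that neighbor to become blue. A set $S$ of vertices is a \emph{zero forcing set} if repeated forcing turns every vertex blue when initially only $S$ is blue. The least size of such a set is denoted by $Z(G)$.

\begin{definition}
Let $G$ be a graph of order $n$. The \emph{zero forcing polynomial} of $G$ is $\cZ(G;t):=\sum_{i} z(G;i)\,t^i$, where $z(G;i)$ is the number of zero forcing sets of $G$ of size $i$.
\end{definition}

Supersets of zero forcing sets are zero forcing, so $z(G;i)>0$ exactly when $Z(G)\le i\le n$. The polynomial was introduced by Boyer, Brimkov, English, Ferrero, Keller, Kirsch, Phillips, and Reinhart \cite{Boyer}. It also determines the probability that a random set is zero forcing, which was studied by Curtis, Gan, Haddock, Lawrence, and Spiro \cite{Curtis}. Boyer et al.\ computed $\cZ(G;t)$ for several families of graphs, proved that
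\begin{equation}\label{eq:first-half}
z(G;i)\le z(G;i+1)\qquad\text{for all } i<n/2,
\end{equation}
and made the following conjecture. Recall that a sequence is \emph{unimodal} if it weakly increases up to some index and weakly decreases afterwards.

\begin{conjecture}[\cite{Boyer}]\label{conj:main}
For every graph $G$, the coefficients of $\cZ(G;t)$ form a unimodal sequence.
\end{conjecture}

To our knowledge, the conjecture has remained open. We show that it is false. Write $G\sqcup G'$ for the disjoint union of two graphs, $aG$ for the disjoint union of $a$ copies of $G$, and $G\vee G'$ for the \emph{join}, obtained from $G\sqcup G'$ by adding all edges between $G$ and $G'$. In Example~\ref{ex:36}, we find that
\[
\cZ(6K_2\vee 3K_8;t)=4672\,t^{30}+5952\,t^{31}+4080\,t^{32}+4416\,t^{33}+540\,t^{34}+36\,t^{35}+t^{36}.
\]
This graph is a \emph{cograph}, that is, it is built from single vertices by disjoint unions and joins. Our first theorem shows that the coefficients can have essentially any shape.

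\begin{theorem}[Arbitrary shapes]\label{thm:shapes}
Let $a_0,\dots,a_m$ and $\varepsilon$ be positive real numbers. Then there are a real number $\lambda>0$ and a connected cograph $G$, of order $n$ say, such that $Z(G)=n-m-2$ and
\begin{equation}\label{eq:shape}
\left|\frac{z(G;Z(G)+j)}{\lambda}-a_j\right|<\varepsilon\qquad\text{for all }0\le j\le m.
\end{equation}
In particular, the numbers $z(G;Z(G)),\dots,z(G;n-2)$ can occur in any prescribed strict order.
\end{theorem}

Only two nonzero coefficients are left out of Theorem~\ref{thm:shapes}, and they cannot be included: under its hypotheses one always has $z(G;n)=1$, $z(G;n-1)=n$, and $z(G;n-2)\ge n-1$ (Proposition~\ref{prop:last}). The theorem is the analogue for zero forcing of a result of Alavi,, Malde, Schwenk, and Erd\H{o}s \cite{AMSE} on independent sets. We borrow from them the idea of joining disjoint unions of cliques whose sizes lie on different scales.

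One might hope that Conjecture~\ref{conj:main} survives for restricted classes of graphs. The next three theorems rule out several such classes. A \emph{split graph} is a graph whose vertex set is the union of a clique and an independent set. Every split graph is chordal.

\begin{theorem}[Bipartite and split graphs]\label{thm:bipartite}
Let $a_0,\dots,a_m$ and $\varepsilon$ be positive real numbers. Then there is a connected bipartite graph $G$ satisfying \eqref{eq:shape} for some $\lambda>0$. There is also a connected split graph with the same zero forcing polynomial as $G$.
\end{theorem}

\begin{theorem}[Bounded degree]\label{thm:bounded}
There are constants $\Delta,c>0$ and infinitely many connected graphs $G$ of maximum degree at most $\Delta$ with the following property. If $n$ is the order of $G$, then for some $i<j<k$,
\[
0<z(G;j)\le e^{-cn}\min\{z(G;i),\,z(G;k)\}.
\]
\end{theorem}

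\begin{theorem}[Regular graphs]\label{thm:regular}
For every sufficiently large integer $b$, there is a connected $(4b+2)$-regular graph of order $8b$ whose zero forcing polynomial is not unimodal.
\end{theorem}

By \eqref{eq:first-half}, the coefficients cannot oscillate in the first half of their range. Our last main result shows that they can oscillate, any fixed number of times, anywhere in the second half.

\begin{theorem}[Location of the oscillations]\label{thm:location}
Fix a real number $1/2<\alpha<1$ and an integer $r\ge1$. For every sufficiently large $n$, there are a graph $G$ of order $n$ and indices $i_0<i_1<\dots<i_{2r}$, all equal to $\alpha n+O(n^{2/3})$, such that
\[
z(G;i_0)>z(G;i_1)<z(G;i_2)>\dots>z(G;i_{2r-1})<z(G;i_{2r}).
\]
\end{theorem}

Theorems~\ref{thm:shapes}, \ref{thm:bipartite}, and~\ref{thm:bounded} rest on a formula (Theorem~\ref{thm:matching}) for the zero forcing polynomial of a blow-up, as a sum over the sets that can be matched in a unique way. Without the uniqueness, these sets would form a transversal matroid, and the coefficients would be log-concave. This is what happens for blow-ups of forests (Proposition~\ref{prop:forest}). We do not know whether Conjecture~\ref{conj:main} holds for trees themselves, or for planar graphs.

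\section{Preliminaries}

\subsection{Forts and forceable sets}

It is convenient to keep track of the white vertices instead of the blue ones.

\begin{definition}
Let $G$ be a graph of order $n$. A set of vertices is \emph{forceable} if its complement is a zero forcing set. We write $w_k(G):=z(G;n-k)$ for the number of forceable sets of size $k$, and set $W_G(t):=\sum_k w_k(G)t^k$.
\end{definition}

Thus $W_G(t)=t^n\cZ(G;1/t)$ has degree $n-Z(G)$, and it is unimodal if and only if $\cZ(G;t)$ is. Since forcing takes place separately in each component,
\begin{equation}\label{eq:product}
W_{G\sqcup G'}(t)=W_G(t)\,W_{G'}(t).
\end{equation}

A \emph{fort} is a nonempty set $F$ of vertices such that no vertex outside $F$ has exactly one neighbor in $F$. We include the short proof of the following standard fact.

\begin{lemma}[see \cite{BFH}]\label{lem:fort}
A set of vertices is forceable if and only if it contains no fort.
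\end{lemma}

\begin{proof}
Suppose that a fort $F$ is entirely white. A blue vertex with a neighbor in $F$ then has at least two white neighbors, so no vertex of $F$ is ever forced. Conversely, if the process stops while some vertices are white, then these vertices form a fort.
\end{proof}

\subsection{Matchings and matroids}

A \emph{looped graph} $H$ on a finite set $X$ is a graph without multiple edges in which each vertex may or may not carry a loop. Its neighborhoods are denoted by $N_H(x)$, where $x\in N_H(x)$ exactly when $x$ has a loop. For $A,B\subseteq X$, not necessarily disjoint, a \emph{perfect matching} from $A$ to $B$ is a bijection $\sigma:A\to B$ with $\sigma(a)\in N_H(a)$ for all $a\in A$. We define
\begin{align*}
\cM_H&:=\{A\subseteq X:\text{for some $B\subseteq X$, there is a perfect matching from $A$ to $B$}\},\\
\cU_H&:=\{A\subseteq X:\text{for some $B\subseteq X$, there is exactly one perfect matching from $A$ to $B$}\}.
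\end{align*}
We say that $b\in X$ \emph{removes} $a$ from $A$ if $N_H(b)\cap A=\{a\}$. The next lemma is the well-known triangular form of a bipartite graph with a unique perfect matching.

\begin{lemma}[see \cite{GHL}]\label{lem:triangular}
A set $A$ belongs to $\cU_H$ if and only if there are an ordering $a_1,\dots,a_k$ of $A$ and vertices $b_1,\dots,b_k\in X$ such that $b_j$ removes $a_j$ from $\{a_j,\dots,a_k\}$ for every $j$. In particular, $\cU_H$ is closed under taking subsets.
\end{lemma}

\begin{proof}
Given such an ordering, the $b_j$ are distinct, since $a_l\in N_H(b_l)\setminus N_H(b_j)$ for $j<l$. A perfect matching from $A$ to $\{b_1,\dots,b_k\}$ must send $a_1$ to $b_1$, then $a_2$ to $b_2$, and so on. Hence there is exactly one.

Conversely, let $\sigma$ be the only perfect matching from $A\neq\emptyset$ to $B$. Suppose that for every $a\in A$ the vertex $\sigma(a)$ has a neighbor $\varphi(a)\in A\setminus\{a\}$. The map $\varphi$ has a cycle, and sending $\varphi(a)$ to $\sigma(a)$ along this cycle produces a second perfect matching. Thus some $\sigma(a_1)$ removes $a_1$ from $A$. We conclude by induction, applied to $A\setminus\{a_1\}$ and $B\setminus\{\sigma(a_1)\}$.
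\end{proof}

The following two results are needed only for Proposition~\ref{prop:forest}.

\begin{lemma}[\cite{EF}]\label{lem:transversal}
The sets in $\cM_H$ are the independent sets of a matroid on $X$.
\end{lemma}

\begin{lemma}[\cite{ALOV}, \cite{BH}]\label{lem:mason}
If a matroid on $n$ elements has $c_k$ independent sets of size $k$, then the sequence $c_k/\binom nk$, $0\le k\le n$, is log-concave.
\end{lemma}

\subsection{Concentration and expansion}

\begin{lemma}[Hoeffding's inequality \cite{Hoeffding}]\label{lem:hoeffding}
Let $Y$ be a sum of at most $N$ independent random variables with values in $\{0,1\}$. Then $\PP(|Y-\mathbb{E}Y|>s)\le 2e^{-2s^2/N}$ for all $s>0$.
\end{lemma}

We also need sparse bipartite graphs with a weak expansion property. They come from the usual random construction.

\begin{lemma}\label{lem:expander}
For every $m\ge1$, there is a connected bipartite graph $\Gamma$ with sides $P$ and $Q$ of size $m$ and maximum degree at most $130$, such that any two sets $S\subseteq P$ and $T\subseteq Q$ with $|S|,|T|\ge m/8$ are joined by an edge.
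\end{lemma}

\begin{proof}
For fixed $S$ and $T$ as above, a uniformly random perfect matching between $P$ and $Q$ has no edge from $S$ to $T$ with probability at most $(1-|T|/m)^{|S|}\le e^{-m/64}$. Hence the union of $128$ independent such matchings fails for some pair $(S,T)$ with probability at most $4^me^{-2m}<1$. Take a union that does not fail, and add the edges of a path that alternates between $P$ and $Q$ and visits every vertex.
\end{proof}

\section{Basic properties of zero forcing polynomials}

In this section, we explain why the last two coefficients are excluded from Theorem~\ref{thm:shapes}, and we compare the coefficients of a join with those of its two sides. Formulas for the last three coefficients appear in \cite{Boyer}.

\begin{proposition}\label{prop:last}
Let $G$ be a connected graph of order $n$ with $Z(G)\le n-2$. Then $w_0(G)=1$, $w_1(G)=n$, and $w_2(G)\ge n-1$.
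\end{proposition}

\begin{proof}
Since $G$ has no isolated vertex, it has no fort of size one. This gives the first two claims by Lemma~\ref{lem:fort}. A pair $\{u,v\}$ is a fort exactly when the transposition of $u$ and $v$ is an automorphism of $G$. This condition defines an equivalence relation on the vertices, and the forceable pairs are the inequivalent pairs. As $w_2(G)>0$, there is an equivalence class of some size $s$ with $1\le s\le n-1$. Therefore $w_2(G)\ge s(n-s)\ge n-1$.
\end{proof}

\begin{lemma}\label{lem:join}
Let $G_1$ and $G_2$ be graphs without isolated vertices, and let $G=G_1\vee G_2$ have order $n$. Then, for every $k$,
\[
\max\{w_k(G_1),w_k(G_2)\}\le w_k(G)\le\sum_{i=1}^2\bigl(w_k(G_i)+n\,w_{k-1}(G_i)\bigr).
\]
\end{lemma}

\begin{proof}
None of the three graphs has a fort of size one. A set of at least two vertices of $G_i$ is a fort of $G$ if and only if it is a fort of $G_i$, because every vertex on the other side is adjacent to all of it. By Lemma~\ref{lem:fort}, a set of vertices of $G_i$ is thus forceable in $G$ if and only if it is forceable in $G_i$. This proves the lower bound.

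A set with at least two vertices on each side is a fort of $G$. Hence every forceable set of $G$ consists of a forceable set of one side and at most one vertex of the other side. This proves the upper bound.
\end{proof}

\section{Zero forcing polynomials of blow-ups}

\subsection{A matching description}

\begin{definition}
Let $H$ be a looped graph on $X$, and let $\by=(y_x)_{x\in X}$ be integers with $y_x\ge2$. The \emph{blow-up} $H(\by)$ is the simple graph whose vertex set is the disjoint union of \emph{classes} $V_x$ of size $y_x$, in which distinct vertices $u\in V_x$ and $v\in V_{x'}$ are adjacent if and only if $x'\in N_H(x)$.
\end{definition}

Thus $V_x$ is a clique if $x$ has a loop, and an independent set otherwise. The zero forcing numbers of blow-ups were studied by Lin \cite{Lin}, and the connection between forcing on graphs with loops and unique perfect matchings was used by Trefois and Delvenne \cite{TD}. We need the following enumerative form of these ideas. Its proof is given at the end of the subsection, after two applications.

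\begin{theorem}[A matching description]\label{thm:matching}
A set of vertices of $H(\by)$ is forceable if and only if it contains at most one vertex of each class and the classes that it meets are indexed by a member of $\cU_H$. Consequently,
\begin{equation}\label{eq:matching}
W_{H(\by)}(t)=\sum_{A\in\cU_H}t^{|A|}\prod_{x\in A}y_x.
\end{equation}
\end{theorem}

The first application is a case in which Conjecture~\ref{conj:main} is true.

\begin{proposition}\label{prop:forest}
Let $H$ be a forest without loops, and let $G=H(\by)$ have order $n$. Then the sequence $z(G;i)/\binom ni$ is log-concave. In particular, $\cZ(G;t)$ is unimodal.
\end{proposition}

\begin{proof}
Consider the bipartite graph on two copies of $X$ that joins $a$ in the first copy to $b$ in the second whenever $b\in N_H(a)$. Since $H$ is bipartite, this graph consists of two disjoint copies of $H$, and so it has no cycle. Two different perfect matchings from $A$ to $B$ would produce a cycle in it. Hence $\cU_H=\cM_H$.

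By Theorem~\ref{thm:matching} and Lemma~\ref{lem:transversal}, the forceable sets of $G$ are the independent sets of the matroid obtained from $\cM_H$ by replacing each $x$ with $y_x$ parallel copies. The first claim now follows from Lemma~\ref{lem:mason}. It implies that $z(G;Z(G)),\dots,z(G;n)$ is a positive log-concave sequence, and such a sequence is unimodal.
\end{proof}

For the second application, let $X=X_1\sqcup\dots\sqcup X_d$ be a partition into nonempty parts. We denote by $J(X_1,\dots,X_d)$ the looped graph on $X$ in which
\[
N(x)=\{x\}\cup(X\setminus X_j)\qquad\text{for all }x\in X_j.
\]
If $y_x=y_j$ for all $x\in X_j$, then its blow-up is the cograph $|X_1|K_{y_1}\vee\dots\vee|X_d|K_{y_d}$.

\begin{lemma}\label{lem:J}
Let $H=J(X_1,\dots,X_d)$. A set $A$ belongs to $\cU_H$ if and only if, for some $j$, one of the following holds.
\begin{enumerate}
\item[(a)] $A\subseteq X_j$.
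\item[(b)] $A=S\cup\{u\}$, where $S$ is a proper subset of $X_j$ and $u\notin X_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $A\in\cU_H$ be nonempty. By Lemma~\ref{lem:triangular}, some vertex $b$, say in $X_j$, satisfies $|N_H(b)\cap A|=1$. If $b\in A$, then $A$ has no element outside $X_j$, and (a) holds. If $b\notin A$, then $A$ has exactly one element outside $X_j$, and (b) holds.

Conversely, in case (a) each element of $A$ can remove itself in turn. In case (b), any vertex of $X_j\setminus S$ removes $u$, which leaves us in case (a).
\end{proof}

\begin{example}[A counterexample to unimodality]\label{ex:36}
Let $G=6K_2\vee3K_8$. It is the blow-up of $J(X_1,X_2)$ with $|X_1|=6$, $y_1=2$, $|X_2|=3$, and $y_2=8$. By Lemma~\ref{lem:J}, a member of $\cU_H$ that meets both parts has either $j$ elements in $X_1$ and one in $X_2$, where $1\le j\le5$, or one element in $X_1$ and two in $X_2$. Formula~\eqref{eq:matching} therefore gives
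\begin{align*}
W_G(t)&=(1+2t)^6+(1+8t)^3-1+24t\sum_{j=1}^{5}\binom6j(2t)^j+12t\binom32(8t)^2\\
&=1+36t+540t^2+4416t^3+4080t^4+5952t^5+4672t^6.
\end{align*}
Since $4416>4080<5952$, Conjecture~\ref{conj:main} is false.
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:matching}]
Two vertices of the same class form a fort, since every other vertex is adjacent to both or to neither. By Lemma~\ref{lem:fort}, a forceable set has at most one vertex in each class.

Now consider a coloring with at most one white vertex in each class, and let $A\subseteq X$ index the classes that contain a white vertex. For every $b\in X$, the class $V_b$ contains a blue vertex, because $y_b\ge2$. The white neighbors of any blue vertex of $V_b$ are exactly the white vertices of the classes $V_a$ with $a\in N_H(b)\cap A$. Hence the white vertex of $V_a$ can be forced in the next step if and only if some $b\in X$ removes $a$ from $A$. Such a step replaces $A$ by $A\setminus\{a\}$. It follows that all vertices can be turned blue if and only if $A$ can be emptied by successive removals. By Lemma~\ref{lem:triangular}, this means that $A\in\cU_H$. Each $A$ arises from $\prod_{x\in A}y_x$ colorings, which gives \eqref{eq:matching}.
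\end{proof}

\subsection{Prescribing the coefficients}

The extra element $u$ in Lemma~\ref{lem:J}(b) is what distinguishes forceable sets from the independent sets counted in \cite{AMSE}. We control it by adding one class that is much larger than all the others.

\begin{proof}[Proof of Theorem~\ref{thm:shapes}]
Set $d:=m+2$, and let $H=J(X_1,\dots,X_d)$ with $|X_j|=j$ for all $j$. Write $X_1=\{o\}$. Given a large real number $T$ and an integer $M\ge2$, define
\[
y_1:=M\qquad\text{and}\qquad y_j:=\left\lceil\left(\frac{a_{d-j}\,T}{j}\right)^{1/(j-1)}\right\rceil\quad\text{for }2\le j\le d.
\]
All of these are at least $2$ when $T$ is large. Let $G:=K_M\vee2K_{y_2}\vee\dots\vee dK_{y_d}$ be the corresponding blow-up, which is a connected cograph. By Lemma~\ref{lem:J}, the largest members of $\cU_H$ have size $d$. Hence $Z(G)=n-d$, and $z(G;Z(G)+j)=w_{d-j}(G)$.

Fix $2\le k\le d$. By Lemma~\ref{lem:J}, the members of $\cU_H$ of size $k$ that contain $o$ are the sets $S\cup\{o\}$, where $S$ is a $(k-1)$-element subset of $X_j$ for some $j\ge k$. Thus \eqref{eq:matching} gives
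\[
w_k(G)=Mu_k+v_k,\qquad\text{where}\quad u_k:=\sum_{j=k}^d\binom j{k-1}y_j^{\,k-1}
\]
and $v_k$ does not depend on $M$. As $T\to\infty$, the term $j=k$ of $u_k$ is $(a_{d-k}+o(1))T$. Each term with $j>k$ is $O(T^{(k-1)/(j-1)})=o(T)$. We may therefore fix $T$ so that $|u_k/T-a_{d-k}|<\varepsilon/2$ for all $2\le k\le d$. We then choose $M$ so large that $v_k/(MT)<\varepsilon/2$ for all these $k$. Now \eqref{eq:shape} holds with $\lambda=MT$.
\end{proof}

\subsection{Bipartite graphs and split graphs}

Let $H$ be a looped graph on $X$ with a loop at every vertex. Let $X'=\{x':x\in X\}$ be a disjoint copy of $X$, and write $B'$ for the copy of a set $B\subseteq X$. We define two looped graphs $H^{\mathrm b}$ and $H^{\mathrm s}$ on $X\sqcup X'$ by
\[
N_{H^{\mathrm b}}(x)=N_{H^{\mathrm s}}(x)=N_H(x)',\qquad
N_{H^{\mathrm b}}(x')=N_H(x),\qquad
N_{H^{\mathrm s}}(x')=N_H(x)\cup X'.
\]
Every blow-up of $H^{\mathrm b}$ is bipartite, and every blow-up of $H^{\mathrm s}$ is a split graph.

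\begin{lemma}\label{lem:double}
We have $\cU_{H^{\mathrm b}}=\cU_{H^{\mathrm s}}=\{A\cup B':A,B\in\cU_H\}$.
\end{lemma}

\begin{proof}
Let $K$ be either of the two looped graphs. We use Lemma~\ref{lem:triangular} throughout. If $A,B\in\cU_H$, then we can first empty $B'$ using vertices of $X$, and then empty $A$ using vertices of $X'$. Thus $A\cup B'\in\cU_K$.

Conversely, let $A\cup B'\in\cU_K$. Then $A$ and $B'$ both belong to $\cU_K$. A removal from a subset of $A$ must be made by some $x'\in X'$, and then $x$ makes the same removal in $H$. Hence $A\in\cU_H$. Similarly, a removal from a subset of $B'$ by a vertex of $X$ is a removal in $H$. A vertex of $X'$ can remove an element $b'$ from a subset of $B'$ only if that subset is $\{b'\}$, and in that case $b$ removes itself from $\{b\}$ in $H$. Hence $B\in\cU_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bipartite}]
Let $G_0=H(\by)$ be the graph constructed in the proof of Theorem~\ref{thm:shapes}, and let $\lambda_0$ be the constant for which it satisfies \eqref{eq:shape}. Let $G$ be the blow-up of either $H^{\mathrm b}$ or $H^{\mathrm s}$ in which the class of $x$ has size $y_x$ and the class of $x'$ has size $L\ge2$. The graph $G$ is connected, since $o$ is adjacent to all of $X'$ and $o'$ is adjacent to all of $X$.

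Let $p_k$ be the number of $k$-element members of $\cU_H$, so that $p_d>0$ and $p_k=0$ for $k>d$. By Theorem~\ref{thm:matching} and Lemma~\ref{lem:double}, both choices of $G$ satisfy
\[
W_G(t)=W_{G_0}(t)\sum_{k=0}^dp_kL^kt^k.
\]
They also have the same order, and hence the same zero forcing polynomial. The polynomial $W_G$ has degree $2d$, and for $0\le j\le m$ we obtain
\[
\frac{z(G;Z(G)+j)}{p_dL^d}=\frac{w_{2d-j}(G)}{p_dL^d}\longrightarrow w_{d-j}(G_0)=z(G_0;Z(G_0)+j)\qquad\text{as }L\to\infty.
\]
For large $L$, the inequalities \eqref{eq:shape} therefore hold with $\lambda=p_dL^d\lambda_0$.
\end{proof}

\subsection{Graphs of bounded degree}

To bound the degrees, we join small pieces only along the edges of an expander. A forceable set must then lie mostly on one side. This mechanism is familiar from the study of independent sets in sparse bipartite graphs (see Dyer, Frieze, and Jerrum \cite{DFJ}).

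\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
Let $m\ge1$, and let $\Gamma$ be the graph of Lemma~\ref{lem:expander}. Take disjoint sets $X_i$, of size $8$ for $i\in P$ and of size $4$ for $i\in Q$. Write $X_P$ and $X_Q$ for their unions over the two sides. Define a looped graph $H$ on $X_P\sqcup X_Q$ by
\[
N_H(x):=\{x\}\cup\bigcup_{j\in N_\Gamma(i)}X_j\qquad\text{for all }x\in X_i.
\]
Set $R:=2^{24}$, and let $G=H(\by)$, where $y_x=R$ on $X_P$ and $y_x=R^2$ on $X_Q$. Then $G$ is connected, has order $n=(8R+4R^2)m$, and has maximum degree at most $\Delta:=R^2+130\cdot4R^2$.

Each element of $X_P$ removes itself from any subset of $X_P$ containing it, and the same holds for $X_Q$. So both sets belong to $\cU_H$, and \eqref{eq:matching} gives
\begin{equation}\label{eq:peaks}
w_{8m}(G)\ge R^{8m}\qquad\text{and}\qquad w_{4m}(G)\ge R^{8m}.
\end{equation}

Now let $A\in\cU_H$ have size $6m$, and define
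\[
S:=\{i\in P:|A\cap X_i|\ge2\}\qquad\text{and}\qquad T:=\{j\in Q:|A\cap X_j|\ge2\}.
\]
We claim that $\Gamma$ has no edge between $S$ and $T$. Suppose that $i\in S$ and $j\in T$ are adjacent, and let $F\subseteq A$ consist of two elements of $X_i$ and two elements of $X_j$. Suppose that $N_H(b)$ contains some $x\in F$, where by symmetry we may assume that $x\in X_i$. If $b=x$, then $N_H(b)\supseteq X_j$. If $b\neq x$, then $N_H(b)\supseteq X_i$. In both cases $|N_H(b)\cap F|\ge2$. So nothing can be removed from $F$, which contradicts Lemma~\ref{lem:triangular} and proves the claim.

By the choice of $\Gamma$, either $|S|<m/8$ or $|T|<m/8$. The first case would give
\[
|A|\le(m+7|S|)+|X_Q|<6m.
\]
Hence $|T|<m/8$, and so $|A\cap X_Q|\le m+3|T|<11m/8$. It follows that
\[
\prod_{x\in A}y_x=R^{|A|+|A\cap X_Q|}<R^{59m/8}=2^{-15m}R^{8m}.
\]
Since $H$ has $12m$ vertices, there are at most $2^{12m}$ choices for $A$. We conclude that $w_{6m}(G)\le8^{-m}R^{8m}$. Also $w_{6m}(G)>0$, because $w_{8m}(G)>0$. Together with \eqref{eq:peaks}, this proves the theorem for the indices $n-8m<n-6m<n-4m$ and the constant $c=(\ln8)/(8R+4R^2)$.
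\end{proof}

\section{Regular graphs and the location of the oscillations}

We finish with Theorems~\ref{thm:regular} and~\ref{thm:location}, which we deduce from a single family of joins. For a graph $G$, let $\xi(G)$ be the size of a uniformly random forceable set, so that
\[
\PP(\xi(G)=k)=w_k(G)/W_G(1).
\]
By \eqref{eq:product}, the variable $\xi(G\sqcup G')$ is distributed as the sum of independent copies of $\xi(G)$ and $\xi(G')$.

\begin{remark}\label{rem:small}
We record this distribution for a few graphs.
\begin{enumerate}
\item For $M\ge2$, we have $W_{K_M}(t)=1+Mt$, and so $\xi(K_M)\in\{0,1\}$. In particular, $W_{C_3}(t)=1+3t$.
\item The minimal forts of $C_4$ are its two pairs of opposite vertices. Hence $W_{C_4}(t)=(1+2t)^2$.
\item Every set containing a fixed end vertex of the path $P_N$ is zero forcing. Thus $\xi(P_N)$ is the size of a uniformly random subset of an $N$-element set, conditioned on an event of probability at least $1/2$.
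\item Every set containing two fixed adjacent vertices of the cycle $C_N$ is zero forcing. Thus $2^{N-2}\le W_{C_N}(1)\le2^N$, and $\xi(C_N)$ has the same description as $\xi(P_N)$, with an event of probability at least $1/4$.
\end{enumerate}
\end{remark}

Let $\theta:=4-\log_29\in(0,1)$. For an integer $b\ge3$, set $a:=\lfloor\theta b\rfloor$ and define
\[
F_b:=bC_4,\qquad F_b':=aC_3\sqcup C_{4b-3a},\qquad R_b:=F_b\vee F_b'.
\]
Both $F_b$ and $F_b'$ are $2$-regular of order $4b$. Hence $R_b$ is a connected $(4b+2)$-regular graph of order $8b$. We also set
\[
\mu:=\frac43,\qquad\mu':=2-\frac{3\theta}4,\qquad\delta:=\mu'-\mu.
\]
The inequality $9^9>2^{28}$ says that $\theta<8/9$, and therefore $\delta>0$. The value of $\theta$ is chosen so that the two sides of $R_b$ have about equally many forceable sets, although their typical sizes differ.

\begin{lemma}\label{lem:windows}
For every $\eta>0$, there is $c>0$ such that the following holds for all sufficiently large $b$. Each of the two events
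\[
|\xi(R_b)-\mu b|\le\eta b\qquad\text{and}\qquad|\xi(R_b)-\mu'b|\le\eta b
\]
has probability at least $1/(216b)$, and the probability that neither occurs is at most $e^{-cb}$.
\end{lemma}

\begin{proof}
By \eqref{eq:product} and Remark~\ref{rem:small}, we have $W_{F_b}(1)=9^b$, while $W_{F_b'}(1)$ lies between $2^{4b-a-2}$ and $2^{4b-a}$. Since $9^b\le2^{4b-a}<2\cdot9^b$, both numbers lie in the interval $[9^b/4,\,2\cdot9^b]$. Summing Lemma~\ref{lem:join} over $k$ gives
\begin{equation}\label{eq:total}
9^b\le W_{R_b}(1)\le3(8b+1)9^b\le27b\cdot9^b.
\end{equation}

The variable $\xi(F_b)$ is a sum of $2b$ independent $\{0,1\}$-valued variables, and its mean is $\mu b$. The variable $\xi(F_b')$ is obtained by conditioning a sum of at most $4b$ independent $\{0,1\}$-valued variables on an event of probability at least $1/4$. Before conditioning, that sum has mean
\[
\frac{3a}4+\frac{4b-3a}2=\mu'b+O(1).
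\]
By Lemma~\ref{lem:hoeffding}, there is $c'>0$ such that, for large $b$,
\begin{equation}\label{eq:tails}
\PP\bigl(|\xi(F_b)-\mu b|>\eta b/2\bigr)\le e^{-c'b}\qquad\text{and}\qquad\PP\bigl(|\xi(F_b')-\mu'b|>\eta b/2\bigr)\le e^{-c'b}.
\end{equation}

By \eqref{eq:tails} and the lower bound in Lemma~\ref{lem:join}, each of the two events in the statement is realized by at least $9^b/8$ forceable sets of $R_b$ when $b$ is large. With \eqref{eq:total}, this proves the first claim.

Now let $k$ have distance more than $\eta b$ from both $\mu b$ and $\mu'b$. For large $b$, both $k$ and $k-1$ have distance more than $\eta b/2$ from these two points. By \eqref{eq:tails} and the upper bound in Lemma~\ref{lem:join}, the sum of $w_k(R_b)$ over all such $k$ is at most $27b\cdot9^be^{-c'b}$. Dividing by $W_{R_b}(1)\ge9^b$ proves the second claim with $c=c'/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
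Apply Lemma~\ref{lem:windows} with $\eta=\delta/4$. The two intervals in that lemma are separated by a gap of length $\delta b/2$. Since $\xi(R_b)$ takes at most $8b+1$ values, each interval contains a value of probability at least $1/(216b(8b+1))$. For large $b$, the gap contains an integer, and this integer has probability at most $e^{-cb}$, which is smaller. Hence $W_{R_b}$ is not unimodal.
\end{proof}

It remains to move the two peaks. A long path shifts them by a linear amount, while it spreads them only on the scale $\sqrt n$.

\begin{proof}[Proof of Theorem~\ref{thm:location}]
Set
\[
b:=\lfloor n^{2/3}\rfloor,\qquad N:=\lfloor2(1-\alpha)n\rfloor,\qquad M:=n-8rb-N.
\]
Since $1/2<\alpha<1$, we have $N,M\ge2$ for large $n$. Let $G:=rR_b\sqcup P_N\sqcup K_M$, which has order $n$. Then $\xi(G)$ is distributed as a sum of independent variables $\xi_1+\dots+\xi_r+\xi(P_N)+\xi(K_M)$, where each $\xi_s$ is a copy of $\xi(R_b)$. Put $\eta:=\delta/(4r+8)$, and for $0\le j\le r$ define the interval
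\[
I_j:=\left\{k\in\mathbb{R}:\left|k-\frac N2-r\mu b-j\delta b\right|\le\frac{\delta b}4\right\}.
\]
Consecutive intervals are separated by gaps of length $\delta b/2$.

By Remark~\ref{rem:small} and Lemma~\ref{lem:hoeffding},
\begin{equation}\label{eq:path}
\PP\bigl(|\xi(P_N)-N/2|>\eta b\bigr)\le4e^{-2\eta^2b^2/n}.
\end{equation}
Suppose that $|\xi(P_N)-N/2|\le\eta b$, that $j$ of the variables $\xi_s$ are within $\eta b$ of $\mu'b$, and that the other $r-j$ are within $\eta b$ of $\mu b$. Then $\xi(G)$ is within $(r+1)\eta b+1\le\delta b/4$ of the center of $I_j$, provided that $n$ is large. By Lemma~\ref{lem:windows} and \eqref{eq:path}, it follows that for large $n$,
\[
\PP(\xi(G)\in I_j)\ge\frac{1}{2(216b)^r}\quad\text{for all }j,
\qquad
\PP\bigl(\xi(G)\notin I_0\cup\dots\cup I_r\bigr)\le re^{-cb}+4e^{-2\eta^2b^2/n}.
\]

Thus each $I_j$ contains an integer $k_{2j}$ that $\xi(G)$ takes with probability at least $1/(2(n+1)(216b)^r)$. For $1\le j\le r$, let $k_{2j-1}$ be an integer in the gap between $I_{j-1}$ and $I_j$. Since $b^2/n\sim n^{1/3}$, the probability of $k_{2j-1}$ tends to zero faster than any power of $n$. For large $n$, we therefore have
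\[
w_{k_0}(G)>w_{k_1}(G)<w_{k_2}(G)>\dots<w_{k_{2r}}(G).
\]
Every $k_s$ equals $(1-\alpha)n+O(n^{2/3})$. The indices $i_s:=n-k_{2r-s}$ have the required properties.
\end{proof}

\end{document}
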